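# A Classification of Possibility Domains in Random Assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A possibility domain is a set of preferences that, for all supplies of the objects, admits a random assignment rule that is sd-strategy-proof, is sd-efficient and treats equals equally. We show that the largest possibility domains on $m$ objects contain exactly $2^{m-1}$ preferences. The bound is attained by the top-or-bottom domain, which is also maximal in the classical market with one copy of each object. We then classify the domains that are connected by moves of single objects and rank no pair unanimously. Such a domain is a possibility domain if and only if it is contained in a nested circular domain. The positive results use a new rationing rule, which is also envy-free. The probabilistic serial rule cannot take its place: contrary to a published theorem, it is manipulable on a sequentially dichotomous domain.

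## 1 Introduction

When objects are allocated by lottery, incentives, efficiency and fairness conflict. Bogomolnaia and Moulin (2001) proved that, with four or more agents, no rule is sd-strategy-proof, is sd-efficient and treats equals equally. Restricting preferences is the usual response to such a theorem, but here the familiar restrictions fail. The conflict persists under single-peakedness (Kasajima, 2013), even with a common peak (Chang and Chun, 2017). Among domains connected by swaps of consecutively ranked objects, it disappears only when everyone agrees on a ranking of tiers with at most two objects each (Liu and Zeng, 2019).

How much disagreement can a designer accommodate, and with which rule? The strongest positive answer in the literature is due to Liu (2020). It asserts that the probabilistic serial (PS) rule is sd-strategy-proof on every sequentially dichotomous domain, and that these domains are maximal for that rule. This leaves open whether another rule can handle a larger domain. Moreover, we show that the first assertion is false, already with four agents and four objects. Both directions of the question are therefore at stake. We determine the exact size of the largest possibility domains, and classify all possibility domains under two richness conditions.

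### 1.1 Preference domains

Suppose that the objects are labelled $a_1,\dots,a_m$. In the *top-or-bottom domain*, each $a_t$ is either better than all objects with a higher index or worse than all of them. A preference is described by $m-1$ binary choices, and any object can be ranked first.

A second restriction places the objects on a directed circle. An agent chooses a favourite and ranks the rest by going once round, as with time slots in a recurring schedule when every delay is costly. A *nested circular domain* combines the two ideas. One position on the circle is occupied by a block of objects, which is itself arranged on a circle, and so on. If every circle has two positions, we recover the top-or-bottom domain.

### 1.2 An outline of the results

Proposition 1 identifies an obstruction. Three preferences that rank some three objects as $abc$, $bac$ and $acb$ never lie in a possibility domain. Theorem 1 constructs an sd-strategy-proof, sd-efficient and sd-envy-free rule on every nested circular domain. Theorem 2 shows that, under our richness conditions, these two results cover all cases.

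Theorem 3 needs no richness condition. It shows that the largest possibility domains have $2^{m-1}$ preferences. It also shows that, in the original market of Bogomolnaia and Moulin, adding any preference to the top-or-bottom domain rules out every rule. Proposition 2 explains why the PS rule has to be replaced.

Section 2 sets up the model and Section 3 defines the domains and the rule. Section 4 states the results, and Section 5 discusses related work and what remains open. The proofs are in the Appendix.

## 2 Preliminaries

Let $A$ be a set of $m\ge 3$ objects. A **preference** is a linear order on $A$, written from best to worst, and a **domain** $\mathbb D$ is a nonempty set of preferences. An **upper set** of a preference consists of its $k$ best objects for some $k$. An **interval** is a set of consecutively ranked objects.

A **market** consists of a set $N$ of $n$ agents and integer supplies $q_a\ge 0$ with $\sum_a q_a=n$. An object is **available** if its supply is positive. The **unit market** has $n=m$ and $q_a=1$ for all $a$. An **assignment** is a nonnegative matrix $y=(y_{ia})$ with row sums $1$ and column sums $q_a$. For $Z\subseteq A$, we write $y_i(Z)=\sum_{a\in Z}y_{ia}$ and $q(Z)=\sum_{a\in Z}q_a$. The row $y_i$ **dominates** $y_i'$ at a preference $P$ if $y_i(U)\ge y_i'(U)$ for every upper set $U$ of $P$.

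### 2.1 Rules

Fix a market. A **rule** $\varphi$ maps each profile $P\in\mathbb D^N$ to an assignment. The rule

- is **strategy-proof** if $\varphi_i(P)$ dominates $\varphi_i(P_i',P_{-i})$ at $P_i$, for all $P$, $i$ and $P_i'\in\mathbb D$;
- is **efficient** if there is never an assignment $y\ne\varphi(P)$ such that $y_i$ dominates $\varphi_i(P)$ at $P_i$ for all $i$;
- is **envy-free** if $\varphi_i(P)$ dominates $\varphi_j(P)$ at $P_i$, for all $P$, $i$ and $j$;
- **treats equals equally** if $P_i=P_j$ implies $\varphi_i(P)=\varphi_j(P)$.

We omit the customary prefix "sd". Envy-freeness implies equal treatment of equals. A rule is **admissible** if it is strategy-proof, is efficient and treats equals equally. A domain is a **possibility domain** if it has an admissible rule in every market. Any subset of a possibility domain is again one.

### 2.2 Richness conditions

Two distinct preferences differ by a **move** if one is obtained from the other by relocating a single object. A domain is **insertion-connected** if any two of its preferences are joined by a sequence of moves within the domain. This is weaker than connectedness by swaps, since the object may jump over several others.

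A domain is **contested** if, for all distinct $a,b\in A$, some preference in it ranks $a$ above $b$. This holds whenever every object is the peak of some preference. It also holds whenever the domain contains a preference and its reverse.

## 3 Preference Domains and the Sequential Rationing Rule

### 3.1 Nested circular and sequentially dichotomous domains

Fix a strictly decreasing chain $A=A_1\supset A_2\supset\dots\supset A_{T+1}$ with $|A_{T+1}|=1$. The **items** of level $t\le T$ are the individual objects of $A_t\setminus A_{t+1}$, together with the set $A_{t+1}$, which we call the **block**. Place the items of each level on a directed circle.

**Definition 1.** The **nested circular domain** consists of all preferences with the following property. At each level $t$, the block is an interval of the restriction to $A_t$, and the items are ranked by going once round the circle from some **starting item**. If every level has two items, the domain is a **top-or-bottom domain**.

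A preference in this domain is determined by its $T$ starting items, and each $A_t$ is an interval of it. The domain is insertion-connected and contested. A top-or-bottom domain has $2^{m-1}$ preferences.

**Example 1.** Let $A=\{a,b,c,d\}$ and $A_2=\{c,d\}$, with first circle $(a,b,A_2)$. The domain is
$$\{abcd,\ bcda,\ cdab,\ abdc,\ bdca,\ dcab\}.$$
It contains a Condorcet cycle.

**Definition 2** (Liu, 2020). Split $A$ into two nonempty parts, and keep splitting each part in two until only singletons remain. Call $A$ and all the resulting parts **clusters**. The **sequentially dichotomous domain** consists of all preferences in which every cluster is an interval.

Such a domain has $2^{m-1}$ preferences, since the two parts of each split can be ordered freely. Top-or-bottom domains are those in which every split separates off a single object.

### 3.2 The sequential rationing rule

Fix a nested circular domain, a market and a profile. The rule processes the levels in order. At level $t$, agent $i$ has a **demand** $x_i\ge0$, and $\sum_i x_i=q(A_t)$. At level 1 all demands equal $1$.

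A **line** lists the items of the level in circular order, beginning at any item. It is **valid** if, for every initial segment, the agents who start in the segment demand in total at least the supply of the segment. A valid line exists: compute cumulative demand minus cumulative supply along any line, and begin just after an item where this is smallest.

We go along a valid line. An agent is **present** from her starting item onwards. Her **residual** $r_i$ is her demand less what she has already received at this level. Each present agent receives
$$\min\{r_i,\theta\}\ \text{ of an individual object},\qquad \max\{r_i-\theta,0\}\ \text{ of the block},$$
where the **threshold** $\theta\ge 0$ is chosen, item by item, to exhaust the supply. Thus an object is rationed by constrained equal awards, and the block by constrained equal losses.

By validity, the residuals of the present agents always cover the supply, and they equal it at the last item. Hence a threshold exists, and the amounts do not depend on which one is chosen. The amounts of the block become the demands at the next level. The final block is a single object, and is assigned in those amounts.

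The choice of valid line is also immaterial. Two different valid lines cut the circle into two arcs, each with demand at least equal to supply. Both arcs are therefore exactly balanced, no residual passes between them, and each is processed in the same way along either line.

**Definition 3.** The rule just described is the **sequential rationing rule**.

On a top-or-bottom domain it takes a simple form. Object $a_t$ is shared, as equally as residuals permit, among those who rank it above the later objects. If they cannot absorb it, they are served in full, and the other agents share the remainder as equally as their residuals permit.

## 4 Results

### 4.1 An obstruction

In the next statement, a string of sets denotes a preference that ranks those sets in the given order. The rankings inside the sets are arbitrary and may differ across preferences.

**Proposition 1.** *Fix a market and a partition $X,F,G,H,Y$ of the available objects. Suppose that $F$, $G$ and $H$ are nonempty and that $n\,q(H)\ge 2\,q(G\cup H)$. Let three preferences rank the available objects as*
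$$P^0: XFGHY,\qquad P^1: XGFHY,\qquad P^2: XFHGY.$$
*Then there is no admissible rule on $\{P^0,P^1,P^2\}$.*

The proof is in Appendix A. Liu and Zeng (2019) proved the case of the unit market in which $F$, $G$ and $H$ are single objects. Adapting their terminology, we call three preferences an **elevating triple** if they rank some three objects as $abc$, $bac$ and $acb$. Taking four agents and supplies $(q_a,q_b,q_c)=(1,1,2)$ gives the following.

**Corollary 1.** *A possibility domain contains no elevating triple.*

### 4.2 A classification of possibility domains

**Theorem 1.** *On every nested circular domain and in every market, the sequential rationing rule is strategy-proof, efficient and envy-free.*

The proof is in Appendix B. Its central step concerns a transfer of demand from the other agents to agent $i$. Such a transfer never lowers $i$'s amount of any object. The two rationing methods are chosen so that this property passes from each level to the one above it.

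**Theorem 2.** *Let $\mathbb D$ be insertion-connected and contested. The following are equivalent:*

1. *$\mathbb D$ is a possibility domain;*
2. *$\mathbb D$ contains no elevating triple;*
3. *$\mathbb D$ is contained in a nested circular domain;*
4. *in every market, $\mathbb D$ has a strategy-proof, efficient and envy-free rule.*

The proof is in Appendix C.

**Remark 1.** Three items on a directed circle cannot be ranked in two opposite ways. Hence an insertion-connected domain containing a preference and its reverse is a possibility domain if and only if it is contained in a top-or-bottom domain.

### 4.3 Largest and maximal domains

**Theorem 3.**

1. *The maximum size of a possibility domain on $m$ objects is $2^{m-1}$. Every top-or-bottom domain attains it, and every possibility domain that attains it is sequentially dichotomous.*
2. *Consider the unit market with $m\ge4$. A top-or-bottom domain has an admissible rule, and no domain strictly containing it has one.*

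The proof is in Appendix D. Part 2 uses a single market, so it does not rely on any object being unavailable.

### 4.4 The probabilistic serial rule

Under the PS rule, during the time interval $[0,1]$, each agent eats at unit speed her best object that is not yet exhausted.

**Example 2.** Consider the unit market on $\{a,b,c,d\}$. Split off $a$, then $b$, and then separate $c$ from $d$. The resulting sequentially dichotomous domain contains
$$P_1=abcd,\qquad P_2=P_3=acdb,\qquad P_4=bdca,\qquad P_1'=bcda.$$

At $(P_1,P_2,P_3,P_4)$, the objects $a,b,c,d$ are exhausted at times $\frac13,\frac23,\frac79,1$. At $(P_1',P_2,P_3,P_4)$, they are exhausted at times $\frac12,\frac12,\frac56,1$. The PS assignments, with columns $a,b,c,d$, are respectively
$$
\begin{pmatrix}1/3&1/3&1/9&2/9\\ 1/3&0&4/9&2/9\\ 1/3&0&4/9&2/9\\ 0&2/3&0&1/3\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&1/2&1/3&1/6\\ 1/2&0&1/3&1/6\\ 1/2&0&1/3&1/6\\ 0&1/2&0&1/2\end{pmatrix}.
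$$
By reporting $P_1'$, agent 1 raises her probability of $\{a,b,c\}$ from $7/9$ to $5/6$. This contradicts the strategy-proofness theorem of Liu (2020) within its own model.

The misreport keeps agents 2 and 3 at $a$ for longer and sends agent 4 to $d$ sooner. Both effects make $c$ last longer. The sequential rationing rule instead gives agent 1 the lottery $(\frac13,\frac12,\frac16,0)$ when she is truthful and $(0,\frac12,\frac13,\frac16)$ when she is not.

**Proposition 2.** *Let $m\ge5$. On every domain with at least $2^{m-1}$ preferences, the PS rule fails to be strategy-proof in some market.*

The proof is in Appendix D.

## 5 Literature Review and Final Remarks

### 5.1 A review of the literature

The closest work is that of Liu and Zeng (2019) and Liu (2020). Liu and Zeng classify swap-connected domains in the unit market. Their possibility domains have at most $2^{\lfloor m/2\rfloor}$ preferences and at most two distinct peaks. Theorem 2 allows longer moves and finds domains in which every object is a peak. Liu introduced sequentially dichotomous domains to the assignment problem and studied maximality for the PS rule. Theorem 3 concerns all rules. In view of Example 2, the existence of an admissible rule on a top-or-bottom domain also required a new proof.

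Markets with several copies of each object are studied by Kojima and Manea (2010), among others. They show that truthful reporting under the PS rule is optimal for a given utility function once supplies are large. Our requirement covers all utility functions and all market sizes.

Several ingredients are classical.

- In voting theory, sequentially dichotomous domains are known as group-separable (Inada, 1964). The top-or-bottom case is called caterpillar group-separable (Faliszewski, Karpov and Obraztsova, 2022).
- Constrained equal awards and losses are standard rationing methods (Thomson, 2003). On a top-or-bottom domain, each step of our rule is a version of the uniform rule of Sprumont (1991).
- The existence of a valid line is the cycle lemma of Dvoretzky and Motzkin (1947).
- The alternating sum in Appendix A is the device used by Walker (1980) to study budget balance.

### 5.2 Final remarks

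We have not characterized all possibility domains. Without the richness conditions of Theorem 2, we do not know whether the absence of elevating triples suffices. In particular, we do not know whether every sequentially dichotomous domain is a possibility domain. Our proof handles one block per level, whereas a general split produces two. Also, the bound in Theorem 3(1) uses variable supplies. For the unit market alone we prove maximality, but not that $2^{m-1}$ is the largest possible size.

## Appendix

### A Proof of Proposition 1

Suppose that an admissible rule exists. The hypotheses force $n\ge4$. Strategy-proofness implies that an agent's amount of a set is unchanged when she switches between two preferences for which it is an upper set.

We first record an equal-sharing principle. Consider all profiles formed from a set of preferences that includes $P^0$. If no agent can affect her own amount of a set $Z$, then everyone receives $q(Z)/n$. To see this, induct on the number of agents not reporting $P^0$. Each such agent receives $q(Z)/n$, by comparison with the profile in which she reports $P^0$. The remaining agents share the rest equally.

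Apply this to $X$ and to $Y$. Every agent then receives the same total from $F\cup G\cup H$. Rescale so that this total is $1$, and let $\alpha,\beta,\gamma>0$ be the rescaled supplies of $F,G,H$. Then $\alpha+\beta+\gamma=n$, and the hypotheses give
$$\gamma\ge1,\qquad \gamma\ge 2(1-\alpha/n). \tag{1}$$
We use four facts. The first two follow from strategy-proofness. The last two follow from efficiency, since otherwise the two agents could trade.

- (S1) Switching between $P^0$ and $P^1$ preserves an agent's amount of $H$.
- (S2) Switching between $P^0$ and $P^2$ preserves her amount of $F$.
- (E1) If a $P^0$-agent receives some $G$, then no $P^1$-agent receives any $F$.
- (E2) If a $P^2$-agent receives some $G$, then no $P^0$- or $P^1$-agent receives any $H$.

Write $(S,R)$ for the profile in which $S$ reports $P^1$, $R$ reports $P^2$, and the others report $P^0$. Throughout, $k=|S|$. For $0\le k\le n-1$, put
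$$\rho=\frac{\alpha+\beta}{n},\qquad p_k=\min\Big\{\frac{\alpha}{n-k},\rho\Big\},\qquad \delta_k=\rho-p_k .$$
The sequence $\delta_k$ is nonincreasing, and $\delta_0>0$. Let $K$ be the largest index with $\delta_K>0$.

**Step 1.** *At $(S,\emptyset)$, each $P^0$-agent receives $p_k$ of $F$.*

By (S1) and equal sharing, everyone receives $\gamma/n$ of $H$, and hence $\rho$ of $F\cup G$. A $P^0$-agent's amount of $F$ is therefore at most $\rho$, and at most $\alpha/(n-k)$. By (E1), one of these bounds is attained.

**Step 2.** *The amounts of $H$ at $(S,\{1\})$.*

By (S2), agent 1 receives $p_k>0$ of $F$. She receives no $G$, since otherwise (E2) would give her all $\gamma\ge1$ of $H$. The others thus share $\gamma-1+p_k$ of $H$.

By (S1), equal treatment and induction on $k$, a $P^0$-agent's amount of $H$ depends only on $k$. Write it as $\gamma/n-u_k$, for $0\le k\le n-2$. Each $P^1$-agent then receives $\gamma/n-u_{k-1}$. Adding up gives
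$$k\,u_{k-1}+(n-1-k)\,u_k=\delta_k\qquad(0\le k\le n-1), \tag{2}$$
where terms with coefficient zero are omitted. Solving upwards from $k=0$,
$$u_k=\frac{\rho}{n-1}-\frac{\alpha}{n(n-1-k)}\qquad(0\le k\le\min\{K,n-2\}). \tag{3}$$

If $K=n-1$, the last equation of (2) gives $(n-1)u_{n-2}=\rho-\alpha$, which contradicts (3). So $K\le n-2$. Solving (2) downwards from $k=n-1$ now gives $u_k=0$ for $k\ge K$. Comparing with (3), we obtain $u_k\ge0$ for all $k$, and
$$(\alpha+\beta)(n-1-K)=\alpha(n-1). \tag{4}$$

**Step 3.** *At $(S,\{1\})$, each $P^0$-agent receives $p_k$ of $F$.*

Her amount is at most $\rho+u_k$, and at most $(\alpha-p_k)/(n-1-k)$. By (E1), it equals the smaller bound. If $k\le K$, the second bound is $\alpha/(n-k)=p_k<\rho\le\rho+u_k$. If $k>K$, the first bound is $\rho=p_k$, and the second is at least $\rho$.

**Step 4.** *A contradiction at the profiles $(S,\{1,2\})$.*

By (S2), Step 3 and equal treatment, agents 1 and 2 each receive $p_k$ of $F$. If they received some $G$, then (E2) would imply $\gamma<2(1-p_k)\le2(1-\alpha/n)$, contrary to (1). So the other agents share $\gamma-2+2\rho-2\delta_k$ of $H$.

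Multiply this total by $(-1)^{|S|}$ and sum over all $S\subseteq N\setminus\{1,2\}$. By (S1), each agent's contributions cancel in pairs. Hence
$$0=\sum_{k=0}^{n-2}(-1)^k\binom{n-2}{k}\delta_k=\sum_{k=0}^{K}(-1)^k\binom{n-2}{k}u_k .$$
The second equality uses (2) and the identity $(k+1)\binom{n-2}{k+1}=(n-2-k)\binom{n-2}{k}$.

Now substitute (3), and use
$$\frac{1}{n-1-k}\binom{n-2}{k}=\frac1{n-1}\binom{n-1}{k},\qquad \sum_{k=0}^{K}(-1)^k\binom rk=(-1)^K\binom{r-1}{K}.$$
We obtain $\rho\binom{n-3}{K}=\frac{\alpha}{n}\binom{n-2}{K}$, that is,
$$(\alpha+\beta)(n-2-K)=\alpha(n-2).$$
Subtracting this from (4) gives $\beta=0$, a contradiction. ∎

### B Proof of Theorem 1

An agent's **leftover** at an item is her residual just after that item. We compare two runs of a level, and mark quantities in the second run with primes.

**Observation 1.** Consider a single item. If its supply rises and residuals are fixed, every present agent receives weakly more. If its supply is fixed and all residuals weakly fall, all leftovers weakly fall. In both cases, the threshold can be chosen weakly higher for an object and weakly lower for the block, which gives the claims.

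**Lemma 1.** *Consider two runs with the same starting items and a common valid line. Take a segment of the line that begins at agent $i$'s starting item and has the same supplies in both runs. Suppose that:*

- *(a) each $j\ne i$ has a weakly smaller residual in the second run, at the first item of the segment at which $j$ is present;*
- *(b) at every item of the segment, the total residual of the present agents is weakly larger in the second run.*

*Then $i$ receives weakly more of each item of the segment in the second run. If the block lies in the segment, then either $i$ receives none of it in the first run, or every other agent receives weakly less of it in the second.*

*Proof.* Once $r_i=0$ in the first run, nothing remains to be proved. Until then, we maintain the following invariant on arrival at each item. Every present $j\ne i$ satisfies
$$r_j'\le r_j,\qquad\text{or}\qquad r_j\ge r_i\ \text{ and }\ r_j'\le r_i'. \tag{5}$$
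Moreover, the first alternative holds for every $j$ until the block has been processed. By (a), this is true initially and for agents who enter later.

The invariant implies $r_i'\ge r_i$. Otherwise every residual would weakly fall and $i$'s would fall strictly, contrary to (b).

*Case 1: an object, with $r_i\le\theta$.* Agent $i$ receives $r_i$ in the first run. If she received less in the second, then $\theta'<r_i\le\theta$. By (5), every other agent would then receive weakly less too, and the supply would not be exhausted. So $i$ receives weakly more. Her leftover in the first run is zero, so we may stop.

*Case 2: an object, with $r_i>\theta$.* Apply the threshold $\theta$ to the residuals $r'$. Agent $i$, and every $j$ with $r_j\ge r_i$, already received $\theta$ in the first run. All other agents have weakly smaller residuals. So at most the supply is handed out, and we may take $\theta'\ge\theta$. Hence $i$ receives weakly more.

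The first alternative in (5) is preserved because $\theta'\ge\theta$. The second is preserved because, within a run, leftovers are nondecreasing in residuals.

*Case 3: the block.* Here $r_j'\le r_j$ for all present $j\ne i$, and (b) gives
$$r_i'-r_i\ge\sum_{j\ne i}(r_j-r_j').$$
Suppose that $i$ receives some of the block in the first run, so that $r_i>\theta$. Then $\theta$, applied to $r'$, hands out at least the supply, and we may take $\theta'\ge\theta$. All other agents receive weakly less, so $i$ receives weakly more. If $i$ receives none in the first run, both conclusions about the block are immediate.

It remains to verify (5) for the leftovers, which equal $\min\{r_j,\theta\}$ and $\min\{r_j',\theta'\}$. Suppose that the leftover of some $j\neq i$ rises. Since $r_j'\le r_j$, this forces $r_j>\theta$ and $\theta'>\theta$. Then $j$ receives strictly less of the block, and every agent other than $i$ receives weakly less. So $i$ receives a positive amount in the second run.

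Consequently $j$'s first leftover is $\theta$, which is at least $i$'s. Also $i$'s second leftover is $\theta'$, which is at least $j$'s. This is the second alternative in (5). ∎

We will vary demands and supplies linearly in a parameter. For each line, the parameters at which it is valid form a closed interval, and these finitely many intervals cover the whole range. The range can thus be cut into finitely many steps whose endpoints share a valid line. We call this **subdivision**.

**Lemma 2.** *Fix all reports. Let $x$ and $x'$ be demand vectors for $A_t$, both with total $q(A_t)$, such that $x_j'\le x_j$ for all $j\ne i$. Then $i$ receives weakly more of every object of $A_t$ under $x'$.*

*Proof.* We use downward induction on $t$. The claim is clear for the singleton $A_{T+1}$. For $t\le T$, subdivision lets us assume a common valid line.

Agent $i$ receives nothing before her starting item. Applying Observation 1 to the earlier items gives condition (a) of Lemma 1. From her starting item onwards, the difference between the total residuals is
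$$\sum_{j\text{ present}}(x_j'-x_j)=\sum_{j\text{ absent}}(x_j-x_j')\ge0,$$
which gives condition (b). Lemma 1 settles the individual objects of level $t$.

If $i$ receives none of the block under $x$, the claim for $A_{t+1}$ is trivial. Otherwise all other agents receive weakly less of the block under $x'$, and the induction hypothesis applies. ∎

**Lemma 3.** *Suppose that agent $i$ changes her starting item at level $t$ from $z$ to the next item $z^+$, with everything else fixed. Then she receives weakly less of every object in $z$, and weakly more of every other object of $A_t$. Her amounts outside $A_t$ are unchanged.*

*Proof.* Earlier levels are unaffected. Let $w^*$ be her amount of $z$ when she starts at $z$. For $w\in[0,w^*]$, define a run $\Pi(w)$ as follows. Give her $w$ of $z$ outright, reduce her demand and the supply of $z$ by $w$, and let her start at $z^+$. Later levels use the total amounts of the block, including any outright part.

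The run $\Pi(0)$ corresponds to starting at $z^+$. The run $\Pi(w^*)$ gives the same amounts as starting at $z$. To check this, use a line that is valid when she starts at $z$. If $z$ is last, then $w^*$ is her whole demand. If not, she reaches $z^+$ with the same residual as before. In both cases the line remains valid and the same thresholds work.

By subdivision, it suffices to compare a first run $\Pi(w)$ with a second run $\Pi(w')$, where $w'<w$ and the runs share a valid line.

*Case 1: $z$ is not last.* The runs agree before $z$, and $i$ is not present until $z^+$. Her amount of $z$ falls from $w$ to $w'$. By Observation 1, the others receive weakly more of $z$ and have weakly smaller leftovers. Lemma 1 applies from $z^+$ to the end of the line, with equality in (b).

*Case 2: $z$ is last.* Now $i$ starts at the first item, with a larger demand in the second run. Lemma 1 applies to all items before $z$. Her total is fixed, so her amount of $z$ weakly falls. By Observation 1, every other agent reaches $z$ with a weakly larger residual, and receives that residual in full.

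In both cases, $i$ receives weakly more of each item other than $z$, and the others receive weakly more of $z$. If $z$ is the block, apply Lemma 2 to $A_{t+1}$ with the two runs interchanged. If $z$ is not the block, then either $i$ receives none of the block in the first run, or Lemmas 1 and 2 show that she receives weakly more of each of its objects. ∎

**Strategy-proofness.** Let $U$ be an upper set of $i$'s true preference, and consider any report. We show that correcting the starting item at one level $t$ weakly raises her amount of $U$. Correcting the levels one at a time then proves the claim.

List the items of level $t$ in her true order as $z_1,\dots,z_r$. There is an index $b$ such that the items before $z_b$ are contained in $U$ and the items after $z_b$ are disjoint from $U$. Let the reported starting item be $z_s$. Her total amount of $A_t$ does not depend on $s$.

If $s\le b$, advance the starting item step by step from $z_1$ to $z_s$. Each step demotes an item contained in $U$. By Lemma 3, it weakly raises her amount of $A_t\setminus U$, and so weakly lowers her amount of $U$.

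If $s>b$, advance from $z_s$ round the circle to $z_1$. Each step demotes an item disjoint from $U$, and so weakly raises her amount of $U$. In either case, $z_1$ is at least as good as $z_s$.

**Envy-freeness.** Fix a profile and the thresholds used there. At the last item of each line, choose $\theta=1$ if it is an object and $\theta=0$ if it is the block. That item then absorbs any residual.

For any report, imagine an agent who goes round each circle from her starting item, taking the amounts prescribed by these fixed thresholds. At her actual report, each agent obtains her actual assignment in this way.

The conclusion of Lemma 3 holds for this imaginary agent. Demoting $z$ weakly raises the residual with which she reaches every other item, and so weakly lowers her amount of $z$. Her amounts within a block are nondecreasing in her amount of that block.

The argument for strategy-proofness now shows that the outcome of report $P_i$ dominates the outcome of report $P_j$ at $P_i$. This is envy-freeness.

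**Efficiency.** Let $y$ be the outcome of the rule, and suppose that $\hat y_i$ dominates $y_i$ for every $i$. We show that $\hat y_i(z)=y_i(z)$ for every agent $i$ and item $z$, by induction in the order in which items are processed.

Suppose that $y_i(z)>0$. Every object that $i$ ranks above $z$ is either an individual object of an earlier level or belongs to an earlier item of the current line. The two assignments give her the same total of these objects. Dominance therefore gives $\hat y_i(z)\ge y_i(z)$.

The same inequality is trivial when $y_i(z)=0$. Both assignments exhaust the supply of $z$, so equality holds for every agent. Hence $\hat y=y$. ∎

### C Proof of Theorem 2

Call a set a **module** of $\mathbb D$ if it is an interval of every preference in $\mathbb D$. If two preferences in $\mathbb D$ differ by a move, we can write them as $X\,o\,B\,Y$ and $X\,B\,o\,Y$, with $B\neq\emptyset$ ranked identically in both. Call $B\cup\{o\}$ the **support** of the move.

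**Lemma 4.** *If $\mathbb D$ has no elevating triple, the support of every move is a module.*

*Proof.* Take $u\in B$ and an object $c$ outside the support. If $c\in Y$, the domain contains the rankings $ouc$ and $uoc$. If $c\in X$, it contains $cou$ and $cuo$. In either case, adding $ocu$ or $uco$ would create an elevating triple. So $c$ is never ranked between $o$ and an object of $B$.

If $c$ were between two objects of $B$, it would be between $o$ and one of them. Thus $c$ is never between two objects of the support. ∎

Theorem 1 gives $(3)\Rightarrow(4)$. The implication $(4)\Rightarrow(1)$ is immediate, and Corollary 1 gives $(1)\Rightarrow(2)$. We prove $(2)\Rightarrow(3)$ by induction on the number of objects, the case of one object being trivial.

Call a move **global** if its support is $A$. A global move exists. To see this, take a preference with best object $u$ and worst object $v$. Since the domain is contested and insertion-connected, some move reverses $u$ and $v$. Its support is a module containing both, and so equals $A$.

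Let a global move carry $o$, so that $oB$ and $Bo$ belong to $\mathbb D$. A module that contains $o$ and another object must contain the first object of $B$, because of $oB$. It must then be all of $A$, because of $Bo$. By Lemma 4, $o$ lies in the support of no non-global move.

Repeatedly merge intersecting supports of non-global moves, and treat every remaining object as a singleton. This partitions $A$ into **cells**. Each cell is a module, since the union of two intersecting intervals is an interval. Every object carried by a global move is a cell by itself, so there are at least two cells.

A non-global move leaves the order of the cells unchanged. A global move takes a singleton cell from one end of that order to the other. By connectedness, every preference therefore ranks the cells by going round one fixed directed circle.

No move reverses two cells that both contain several objects. Since the domain is contested, there is at most one such cell. Let $A_2$ be that cell, or any cell if all are singletons.

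The restriction of $\mathbb D$ to $A_2$ is insertion-connected and contested, and it has no elevating triple. The induction hypothesis supplies the remaining levels. ∎

### D Proofs of Theorem 3 and Proposition 2

**Theorem 3(1).** By Theorem 1, a top-or-bottom domain is a possibility domain of size $2^{m-1}$. For the upper bound, let $\mathbb D$ have no elevating triple, as Corollary 1 requires.

Fix an object $o$. Three preferences that differ only in the position of $o$ would rank some three objects as $ouv$, $uov$ and $uvo$. This is an elevating triple. So deleting an object at most halves the number of distinct preferences, and $|\mathbb D|\le 2^{m-1}$.

Suppose that equality holds. Then the restriction to any $k$ objects has exactly $2^{k-1}$ preferences. We show by induction on the number of objects that $\mathbb D$ is sequentially dichotomous. This is clear for at most two objects.

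By induction, the restriction $\mathbb D'$ to $A\setminus\{o\}$ is sequentially dichotomous. By counting, two preferences in $\mathbb D$ differ only in the position of $o$. Write them as $XoBY$ and $XBoY$. By Lemma 4, $B\cup\{o\}$ is a module.

We claim that $o$ is never ranked between two objects $u,v\in B$. Name them so that $ouv$ and $uvo$ occur. The ranking $uov$ would complete an elevating triple. The ranking $vou$ would complete the cycle $\{ouv,uvo,vou\}$. But a fourth ranking of these three objects must occur, and any fourth ranking forms an elevating triple with two members of the cycle. This proves the claim. Thus $B$ is also a module.

Next, $B$ is a cluster of $\mathbb D'$. Otherwise, let $C$ be the smallest cluster containing $B$, and take $c\in C\setminus B$. The set $B$ meets both parts of $C$. Choose $u\in B$ in the part containing $c$, and $v\in B$ in the other part. The parts of each split can be ordered freely, so some preference in $\mathbb D'$ ranks these objects as $ucv$. This contradicts the fact that $B$ is a module.

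Now add $o$ to every cluster strictly containing $B$, and insert the cluster $B\cup\{o\}$ with parts $B$ and $\{o\}$. In every preference of $\mathbb D$, the object $o$ is immediately above or immediately below $B$. So all the resulting clusters are modules. Hence $\mathbb D$ is contained in a sequentially dichotomous domain, and equals it by counting. ∎

**Theorem 3(2).** Existence follows from Theorem 1. Label the objects so that $A_t=\{a_t,\dots,a_m\}$, and let $P^0$ be any preference outside the top-or-bottom domain.

Let $t$ be the first index such that $a_t$ is neither best nor worst in $A_t$ under $P^0$. Then $A_t$ is an interval of $P^0$. So $P^0$ has the form $XF\{a_t\}HY$, where $F$ and $H$ are nonempty and partition $A_{t+1}$.

Construct two preferences in the top-or-bottom domain as follows.

- For $l<t$, place $a_l$ as $P^0$ does.
- For $t<l<m$, place $a_l$ at the top of $A_l$ if $a_l\in F$, and at the bottom otherwise. This ranks all of $F$ above all of $H$, whichever set contains $a_m$.
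- Place $a_t$ at the top of $A_t$ in $P^1$, and at the bottom of $A_t$ in $P^2$.

Then $P^1$ has the form $X\{a_t\}FHY$ and $P^2$ has the form $XFH\{a_t\}Y$. Since $n\ge4$, we have $n|H|\ge2(1+|H|)$. Proposition 1, with $G=\{a_t\}$, rules out an admissible rule on any domain containing these three preferences. ∎

**Proposition 2.** The PS rule is efficient and envy-free (Bogomolnaia and Moulin, 2001; see Kojima and Manea, 2010, for several copies). Suppose that it is strategy-proof in every market on a domain with at least $2^{m-1}$ preferences. By Theorem 3(1), that domain is sequentially dichotomous.

Two rounds of splitting produce at most four singletons. Since $m\ge5$, there are therefore clusters $C_1\supset C_2\supset C_3$ such that each is one of the two parts of its predecessor and $|C_3|\ge2$. Choose $a\in C_1\setminus C_2$ and $b\in C_2\setminus C_3$, and choose $c$ and $d$ from the two parts of $C_3$.

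The restriction of the domain to $\{a,b,c,d\}$ is the domain of Example 2. In the market with four agents and one copy of each of these four objects, the PS rule is manipulable. This is a contradiction. ∎

## References

Bogomolnaia, A. and H. Moulin (2001): "A new solution to the random assignment problem," *Journal of Economic Theory*, 100, 295–328.

Chang, H.-I. and Y. Chun (2017): "Probabilistic assignment of indivisible objects when agents have the same preferences except the ordinal ranking of one object," *Mathematical Social Sciences*, 90, 80–92.

Dvoretzky, A. and T. Motzkin (1947): "A problem of arrangements," *Duke Mathematical Journal*, 14, 305–313.

Faliszewski, P., A. Karpov and S. Obraztsova (2022): "The complexity of election problems with group-separable preferences," *Autonomous Agents and Multi-Agent Systems*, 36, 18.

Inada, K. (1964): "A note on the simple majority decision rule," *Econometrica*, 32, 525–531.

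Kasajima, Y. (2013): "Probabilistic assignment of indivisible goods with single-peaked preferences," *Social Choice and Welfare*, 41, 203–215.

Kojima, F. and M. Manea (2010): "Incentives in the probabilistic serial mechanism," *Journal of Economic Theory*, 145, 106–123.

Liu, P. (2020): "Random assignments on sequentially dichotomous domains," *Games and Economic Behavior*, 121, 565–584.

Liu, P. and H. Zeng (2019): "Random assignments on preference domains with a tier structure," *Journal of Mathematical Economics*, 84, 176–194.

Sprumont, Y. (1991): "The division problem with single-peaked preferences: A characterization of the uniform allocation rule," *Econometrica*, 59, 509–519.

Thomson, W. (2003): "Axiomatic and game-theoretic analysis of bankruptcy and taxation problems: A survey," *Mathematical Social Sciences*, 45, 249–297.

Walker, M. (1980): "On the nonexistence of a dominant strategy mechanism for making optimal public decisions," *Econometrica*, 48, 1521–1540.
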